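# Update bounds for dynamic proofs of retrievability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic proof of retrievability lets a client with little memory keep $n$ blocks on an untrusted server, overwrite individual blocks, and check with a short audit that every block can still be recovered. Known schemes with fast audits make the server access logarithmically many blocks, or more, for each block written. We show that nearly all of this cost is unavoidable.

The *write overhead* is the number of bits of server memory accessed per bit written. For constant error and blocks that are not too small, we prove that the optimal write overhead with audits that access $\alpha\log n$ memory cells is
$$\Theta\left(1+\frac{\log n}{\log \alpha}\right) \tag{1}$$
for every $\alpha$ above a constant. For error $2^{-\lambda}$ and audits that access $\lambda\log^c n$ cells, where $c>1$, it is $\Theta(\log n/\log\log n)$.

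The lower bounds allow any encoding, any amount of server storage and computation, and any cryptographic assumption.

**Index terms:** proofs of retrievability, outsourced storage, erasure codes, cell-probe complexity, lower bounds.

## I. Overview of practical systems

A client that hands its data to a storage provider would like evidence that none of it has been lost. A *proof of retrievability* (PoR) [2], [3] is a short audit which guarantees that all of the data can be extracted from a server that passes.

For data that never changes, the standard solution applies an erasure code, authenticates each symbol, and audits a few random symbols. To lose any data the server must discard a constant fraction of the symbols, and the audit notices this.

Writes break this solution. Encoding everything again after each write is too slow, but if a write changes only a few symbols then the server can discard just those. The Iris system [4] responds with a large client memory and long audits. Cash, Küpçü and Wichs [5] obtained polylogarithmic costs by hiding the changed symbols with oblivious RAM.

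Shi, Stefanov and Papamanthou [6] instead keep recent writes in a log with $\log n$ separately encoded levels, and a related hierarchy appears in [7]. The server accesses $O(\log n)$ blocks per write, and $O(\lambda\log n)$ blocks per audit for error $2^{-\lambda}$. Later schemes [8], [9] improve bandwidth and proof size but keep this log. The scheme of [10] has no log, and its audits scan all of the data.

Weaker guarantees are much cheaper. A hash tree with $\kappa$-bit hashes authenticates a write using $O(\kappa\log n)$ extra bits, which is a constant overhead for large blocks. Adding spot checks gives *provable data possession* [11], which detects the loss of many blocks but not of one. The relative difficulty of the two notions has been debated [12].

The question is whether retrievability with fast audits requires an overhead that grows with $n$. We know of no earlier superconstant lower bound on the write overhead that holds for large blocks, or that holds without restricting the cost of reads. We prove the following for clients with small memory.

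- Audits with $\lambda\cdot\mathrm{polylog}\,n$ accesses force write overhead $\Omega(\log n/\log\log n)$, and this is tight.
- For constant error we determine the whole tradeoff between writes and audits up to constant factors. In particular, the costs of [6] are optimal for constant error.
- For growing $\lambda$, audits with $O(\lambda\log n)$ accesses force write overhead $\Omega(\log n/\log\log\log n)$. At this point a factor $\log\log\log n$ remains between our bound and [6].

The proof uses the compression argument that Luby [1] introduced to bound repair traffic in distributed storage. He shows that the state of a system after a set of node failures can be regenerated from the surviving nodes and the bits read from the failed nodes before they failed. Those bits must therefore make up for the loss. A repairer cannot foresee which nodes will fail, so it has to read much more than that in total.

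Here the role of a failed node is played by the cells last touched during an interval of writes. A dishonest server can undo any such interval that the audit is unlikely to inspect. The data survives only if later writes have already read enough from that interval. The writes cannot foresee when the audit will come, so they have to do this reading continually, at many time scales at once.

## II. Outsourced storage model

All logarithms are to base two.

### A. Architecture

The database consists of $n$ blocks of $b$ bits. The server has $2^w$ *cells* of $w$ bits each. Everything else that persists between operations, whether at the client or in a server cache, is called the *global memory* and has $p$ bits. The client's part of it is secret.

After a setup step, the client and the server run three protocols: $\mathrm{Read}(i)$, $\mathrm{Write}(i,x)$ and $\mathrm{Audit}$. An audit ends with the client accepting or rejecting.

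Each protocol uses fresh coins and may change both memories. It may use unlimited computation, communication and scratch space, but the scratch space is lost when the protocol ends. Public parameters and oracles, denoted by $\Pi$, are chosen independently of the data and are available to everyone for free.

### B. Costs

A *probe* reads one cell and may overwrite it. We charge only for probes.

The lower bounds use one workload. Setup is run on the all-zero database. Then, for $t=1,\dots,n$, the client runs $\mathrm{Write}(t,X_t)$, where the $X_t$ are independent and uniform in $\{0,1\}^b$. *Time* $t$ is the moment just after write $t$. Let $T$ be uniform in $\{\lceil n/2\rceil,\dots,n\}$ and independent of everything else. Each value of $T$ has probability at most $2/n$.

Let $n\,t_w$ be the expected number of probes made by the $n$ writes. The *write overhead* is
$$u=t_w\cdot w/b .$$
The *audit cost* $t_a$ is the expected number of probes made by an audit run at time $T$. We assume that this audit accepts an honest server with probability at least $9/10$. Nothing is assumed about reads.

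### C. Retrievability

An *attack* chooses the operations and plays the server. It ends by producing a *prover* $P$, which is a program together with its memory. The client audits $P$ once. An *extractor* is then given $\Pi$, the client's memory, the description of $P$ and the coins of the audit, and it outputs a database. Extraction *succeeds* if this is the current database.

A scheme has *error at most* $\varepsilon$ if there is an extractor such that, for every efficient attack,
$$\Pr[\text{the audit accepts and extraction fails}]\le\varepsilon .$$
Throughout, $\varepsilon=2^{-\lambda}\le 2/3$.

The lower bounds allow the extractor unlimited time. The attack they use is the honest server with some bookkeeping and three integers of advice.

### D. Applying the lower bounds to real systems

The usual definitions require extraction from any prover that is accepted with noticeable probability [5], [6], or that passes half of a series of audits [10]. Each supplies an extractor for provers accepted with probability at least $1/2$. (In the second case, repeat the series until it is passed.) The remaining provers contribute at most $1/2$ to the error. So these definitions imply error at most $1/2+o(1)$.

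An implementation may postpone work from writes to the next audit. Suppose that honest audits always accept, and that we know only that $x$ writes and $y$ audits take at most $x t_w+y t_a$ expected probes. Put $G=\lceil t_a/t_w\rceil$, and regard an audit followed by $G$ writes as a single write of a $Gb$-bit block.

This gives a scheme on $\lfloor n/G\rfloor$ blocks with overhead at most $2u$. Its audit at time $T$ is distributed like the first part of its next write, so its audit cost is $O(t_a+t_w)$. The lower bounds apply to this scheme. In particular, when $b\ge w$ and both costs are polylogarithmic, the bound $\Omega(\log n/\log\log n)$ is unaffected.

## III. Emulating writes after a rollback

Let $V_t$ and $M_t$ be the global memory and the cell contents at time $t$ of the honest execution.

The *stamp* of a cell is the index of the latest write that has probed it, if there is one. The *age* of a stamped cell at time $T$ is $T$ minus its stamp. If write $t$ probes a cell whose stamp just before the probe is $s$, then the probe has *gap* $t-s$.

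Fix integers $0\le A<B\le n/2$, and let $k=B-A$. Define two consecutive intervals of writes,
$$I=\{T-B+1,\dots,T-A\},\qquad J=\{T-A+1,\dots,T\}.$$
Split the cells probed during $I$ into two sets. The set $R$ holds those that are probed again during $J$, and $C$ holds the rest. Thus $C$ is exactly the set of cells whose age at time $T$ lies in $[A,B)$.

The *rollback attack* with parameters $(A,B,\theta)$ is as follows.

1. Choose $T$ and run the workload honestly up to time $T$.
2. Form $K\subseteq C$ by including each cell independently with probability $\theta$.
3. Restore each cell of $C\setminus K$ to its content at time $T-B$. Call the resulting memory $M'$.
4. Output the honest audit program, with memory $M'$ and the server's part of $V_T$.

The prover is described in a canonical way, so it depends only on $(V_T,M')$. In particular, it keeps no record of which cells were restored.

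Let the *side information* $Y$ consist of $\Pi$, $T$, the blocks $X_t$ with $t\notin I$, and the coins of setup, of the writes, of the audit and of the extractor. Given $Y$, the string $X_I=(X_t)_{t\in I}$ is uniform on $kb$ bits. Let the *compressed state* be
$$D=\Big(V_{T-A},\ \{(c,M_{T-A}(c)) : c\in R\cup K\}\Big).$$

**Emulation Lemma III.1.** *The pair $(V_T,M')$ is a function of $(Y,D)$.*

**Proof.** Use $Y$ to run setup and the first $T-B$ writes, obtaining $M_{T-B}$. Overwrite the cells listed in $D$ with the contents listed in $D$, and call the result $\widetilde M$. Then $\widetilde M$ agrees with $M_{T-A}$ outside $C\setminus K$, and with $M_{T-B}$ on $C\setminus K$.

Now run both parties through the writes of $J$, starting from $(V_{T-A},\widetilde M)$ and taking inputs and coins from $Y$. The honest execution of $J$ probes no cell of $C$. By induction on the probes, the emulation therefore probes the same cells and sees the same contents as the honest execution.

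The emulation thus ends with global memory $V_T$. Its cells agree with $M_T$ outside $C\setminus K$, and the cells of $C\setminus K$ still agree with $M_{T-B}$. This is $M'$. ∎

Let
$$m=\frac{kb}{6w}.$$

**Compression Lemma III.2.** *For every extractor and every rollback attack,*
$$\Pr\big[\,|R|+|K|\le m\ \text{ and extraction succeeds}\,\big]\le 2^{\,p-kb/2}.$$

**Proof.** Fix $Y$. By Emulation Lemma III.1, the output of the extractor is a function of $D$. When $|R|+|K|\le m$, the number of possible values of $D$ is at most
$$2^p\,(2^{2w}+1)^{\lfloor m\rfloor}\le 2^{\,p+3wm}=2^{\,p+kb/2}.$$
A correct output contains $X_I$, because no block of the workload is written twice. So the event can occur for at most $2^{p+kb/2}$ of the $2^{kb}$ equally likely values of $X_I$. ∎

## IV. Core lower bounds

By Compression Lemma III.2, a scheme must either detect a rollback or make $R$ large. We express both options in terms of two sequences that do not depend on $A$ and $B$.

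For $g\ge0$, let $a(g)$ be the expected number of distinct cells of age $g$ probed by the honest audit at time $T$. For $g\ge1$, let
$$r(g)=\frac{w}{bn}\cdot \mathbf E[\text{number of probes with gap } g \text{ in the } n \text{ writes}].$$
Then
$$\sum_g a(g)\le t_a,\qquad \sum_g r(g)\le u. \tag{2}$$

Let $H$ be the number of cells of $C$ probed by the honest audit at time $T$. Let $W$ be the number of probes made during $I$, so that $|C|\le W$.

**Averaging Lemma IV.1.** *We have*
$$\mathbf E[H]=\sum_{A\le g<B}a(g),\qquad \mathbf E[W]\le 12\,u\,m,$$
$$\mathbf E[|R|]\le \frac{12\,m}{k}\sum_{1\le g<B} r(g)\min\{g,A,k\}.$$

**Proof.** The first statement follows from the definition of $a(g)$. For the others, fix an execution of all $n$ writes and average over $T$, which is independent of it. We use $b/w=6m/k$.

A given write lies in $I$ for at most $k$ values of $T$. Hence
$$\mathbf E[W]\le \frac{2k}{n}\cdot n t_w=2ku\cdot\frac bw=12um.$$

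The cells of $R$ correspond one-to-one to the probes made during $J$ to a cell whose stamp, just before the probe, lies in $I$. Consider a probe by write $t$ with gap $g\ge1$, and put $s=t-g$. It is counted exactly when
$$T-B<s\le T-A<t\le T .$$
This forces $g<B$. It also places $T$ in each of the ranges
$$[s+A,\ t+A),\qquad [t,\ t+A),\qquad [s+A,\ s+B),$$
which contain $g$, $A$ and $k$ integers respectively. So the probe is counted with probability at most $2\min\{g,A,k\}/n$. The expected number of probes with gap $g$ is $n\,r(g)\,b/w$, and summing over $g$ gives the last statement. ∎

Define
$$\ell=\lceil\log(2000(u+1))\rceil,\qquad \mu=\max\left\{1,\left\lfloor\frac{\lambda-2}{\ell}\right\rfloor\right\},\qquad k_0=\left\lceil\frac{24\,(p+(\lambda+1)w)}{b}\right\rceil .$$
The quantity $\mu$ measures how many audit probes the attack can afford to survive by luck. Since $\lambda-2<(\mu+1)\ell$,
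$$\mu\ge\frac{\lambda}{2\ell+2}=\Omega\left(\frac{\lambda}{\log(2+u)}\right). \tag{3}$$
If $k\ge k_0$, then $kb/2\ge p+\lambda+3$ and $m/4\ge\lambda+1$. Hence
$$2^{\,p-kb/2}\le\varepsilon/8\qquad\text{and}\qquad \mu\le m/4. \tag{4}$$

**Core Lemma IV.2.** *Suppose the scheme has error at most $\varepsilon$. For all integers $0\le A<B\le n/2$ with $k=B-A\ge k_0$, at least one of the following holds:*
$$\text{(i)}\quad \sum_{A\le g<B}a(g)>\frac{\mu}{20},\qquad\qquad \text{(ii)}\quad \sum_{1\le g<B}r(g)\min\{g,A,k\}>\frac{k}{480}.$$

**Proof.** Suppose that both fail. Averaging Lemma IV.1 gives $\mathbf E[H]\le\mu/20$ and $\mathbf E[|R|]\le m/40$.

Let $\mathcal G$ be the event that the honest audit accepts, $H<\mu$, and $|R|\le m/2$. By Markov's inequality,
$$\Pr[\mathcal G]\ge \tfrac9{10}-\tfrac1{20}-\tfrac1{20}=\tfrac45 .$$

Run the audit of the prover $P$ with the same coins as the honest audit. The memories $M'$ and $M_T$ differ only on $C\setminus K$. So if all $H$ cells of $C$ probed by the honest audit belong to $K$, the two audits are identical.

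Let $\mathcal S$ be the event that the audit of $P$ accepts and $|R|+|K|\le m$. By Compression Lemma III.2 and (4),
$$\Pr[\text{the audit accepts and extraction fails}]\ge\Pr[\mathcal S]-\varepsilon/8. \tag{5}$$
We choose $\theta$ so that the right side exceeds $\varepsilon$, which is a contradiction.

*Case $\mu=1$.* Take $\theta=0$, so that $K$ is empty. On $\mathcal G$ we have $H=0$, so $\mathcal G$ implies $\mathcal S$. The right side of (5) is at least $4/5-1/12>2/3\ge\varepsilon$.

*Case $\mu\ge2$.* Here $\mu\ell\le\lambda-2$. Take $\theta=2^{-\ell}$. By Averaging Lemma IV.1 and Markov's inequality, with probability at least $3/4$ both $\mathcal G$ and $W\le240um$ hold. Fix such an outcome, so that only $K$ remains random.

The $H$ probed cells of $C$ all belong to $K$ with probability
$$\theta^H\ge2^{-\mu\ell}\ge4\varepsilon .$$
Independently, the number of other cells in $K$ has mean at most $\theta W\le m/8$. It is therefore at most $m/4$ with probability at least $1/2$.

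When both events occur, the audit of $P$ accepts, and by (4),
$$|R|+|K|\le m/2+\mu+m/4\le m .$$
Thus $\Pr[\mathcal S]\ge\frac34\cdot4\varepsilon\cdot\frac12=\frac32\varepsilon$, and the right side of (5) exceeds $\varepsilon$. ∎

**Core Corollary IV.3.** *If the scheme has error at most $\varepsilon$ and $k_0\le n/2$, then $t_a>\mu/20$ and $u>1/240$.*

**Proof.** Take $A=0$ and $B=k_0$. The sum in (ii) is zero, so (i) holds and $t_a>\mu/20$.

Suppose $u\le1/240$, and take $\theta=1$. Then $P$ is honest, $R$ is empty, and $\mathbf E[|K|]\le\mathbf E[W]\le m/20$. So $\Pr[\mathcal S]\ge17/20$. Inequality (5), which holds for every $\theta$, now gives error at least $17/20-1/12>2/3$. This is a contradiction. ∎

## V. Main lower bounds

Let
$$L=\left\lfloor\log\frac{n}{2k_0}\right\rfloor,$$
and assume $L\ge1$. This counts the time scales between the size of the global memory and the size of the database. Both theorems below apply Core Lemma IV.2 at many scales and add the results using (2).

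### A. Write lower bound

**Write Lower Bound Theorem V.1.** *Every scheme with error at most $2^{-\lambda}\le2/3$ satisfies*
$$u\ \ge\ \frac{L}{1920\left(10+\log\left(2+\dfrac{t_a}{\mu L}\right)\right)} .$$

**Proof.** Let $\delta$ be the least nonnegative integer with $2^\delta\ge40t_a/(\mu L)$. Then $\delta+3\le10+\log(2+t_a/(\mu L))$, so it suffices to prove
$$(\delta+3)\,u\ge L/1920 .$$
If $\delta>L/4$, this follows from $u>1/240$. So assume $\delta\le L/4$.

Define the *weight* of a set of ages to be the sum of $a(g)$ over the set. The $L$ windows
$$[2^jk_0,\ 2^{j+1}k_0),\qquad j=0,\dots,L-1,$$
are disjoint, and their right endpoints are at most $n/2$. By (2), at least $L/2$ of them have weight at most $2t_a/L$. Call $j$ *light* if its window has this property and $j\ge\delta$. At least $L/4$ indices are light.

Let $j$ be light, and put $h_j=2^{j-\delta}k_0\ge k_0$. Split window $j$ into $2^\delta$ intervals of length $h_j$. One of them, say $[A,B)$, has weight at most
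$$\frac{2t_a}{2^\delta L}\le\frac{\mu}{20}.$$
Statement (i) of Core Lemma IV.2 fails for this interval, so (ii) holds. Since $B\le2^{\delta+1}h_j$,
$$\sum_{1\le g<2^{\delta+1}h_j}r(g)\min\left\{\frac g{h_j},1\right\}>\frac1{480}. \tag{6}$$

Add (6) over all light $j$, and consider the total coefficient of a fixed $r(g)$. Only indices with $h_j>g/2^{\delta+1}$ contribute. At most $\delta+1$ of these have $h_j\le g$, and each contributes $1$. The indices with $h_j>g$ contribute a geometric series with sum less than $2$.

The total coefficient is therefore at most $\delta+3$. By (2), $(\delta+3)u\ge(L/4)/480$. ∎

### B. Audit lower bound

The next theorem limits how much audits can gain when writes are allowed to be expensive.

**Audit Lower Bound Theorem V.2.** *Every scheme with error at most $2^{-\lambda}\le2/3$ satisfies*
$$t_a\ \ge\ \frac{\mu L}{80\,\big(27+2\log(2+u/L)\big)} .$$

**Proof.** Let $\sigma=26+\lceil2\log(2+u/L)\rceil$. It suffices to prove $t_a\ge\mu L/(80\sigma)$. If $\sigma>L$, this follows from $t_a>\mu/20$. So assume $\sigma\le L$. Since $\sigma\ge5$,
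$$\frac{2^\sigma-1}{\sigma}\ge2^{\sigma/2}\ge\frac{5760\,u}{L}. \tag{7}$$

For $0\le i<\lfloor L/\sigma\rfloor$, let $A_i=2^{\sigma i}k_0$ and $B_i=2^\sigma A_i\le n/2$. The intervals $[A_i,B_i)$ are disjoint, each has length at least $k_0$, and there are at least $L/(2\sigma)$ of them.

If statement (ii) of Core Lemma IV.2 holds for interval $i$, then dividing it by $A_i$ gives
$$\sum_{1\le g<B_i}r(g)\min\left\{\frac g{A_i},1\right\}>\frac{2^\sigma-1}{480}. \tag{8}$$
Add (8) over all such $i$, and fix $g$. At most one index has $A_i\le g<B_i$, and the indices with $A_i>g$ contribute less than $2$ in total. So the left sides add up to at most $3u$. By (7), the number of such $i$ is at most
$$\frac{1440\,u}{2^\sigma-1}\le\frac{L}{4\sigma}.$$
Statement (i) therefore holds for at least $L/(4\sigma)$ of the intervals. By (2), $t_a\ge\mu L/(80\sigma)$. ∎

### C. Optimal write overhead

Say that the client is *small* if $p+\lambda w\le b\,n^{1-\gamma}$ for a constant $\gamma>0$. Then $L=\Theta(\log n)$. Using only $\mu\ge1$, the two theorems and Core Corollary IV.3 give
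$$u=\Omega\left(1+\frac{\log n}{\log(2+t_a/\log n)}\right),\qquad t_a=\Omega\left(1+\frac{\log n}{\log(2+u/\log n)}\right). \tag{9}$$

For growing $\lambda$, either $u\ge\log n$, or (3) gives $\mu=\Omega(\lambda/\log\log n)$. In both cases,
$$t_a\le\alpha\lambda\log n\quad\Longrightarrow\quad u=\Omega\left(1+\frac{\log n}{\log(2+\alpha\log\log n)}\right). \tag{10}$$
This is $\Omega(\log n/\log\log n)$ for polylogarithmic $\alpha$, and $\Omega(\log n/\log\log\log n)$ for constant $\alpha$. The next section supplies the upper bounds.

## VI. Hierarchical schemes

The schemes in this section are base-$d$ versions of the hierarchical log of [6]. We give them in full to show that the lower bounds are attained in the same model.

Let $\kappa\ge\log n$ be a computational security parameter, and let $4\kappa\le w\le b$. We assume that fewer than $2^\kappa$ writes occur and that the address space can hold $O(nb)$ bits.

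We use a collision-resistant hash function with $\kappa$-bit outputs. We also use a message authentication code with $\kappa$-bit keys and tags, secure in the presence of tagging and verification queries. Concretely, we assume that an attack followed by $O(2^\lambda nb)$ audits finds a collision or forges a tag with probability at most $2^{-\lambda-2}$. For constant $\lambda$ this is implied by the usual asymptotic assumptions.

We need one result from coding theory, due to Spielman [20]. There is a constant $\rho>0$ such that, for every $s$, one can construct in polynomial time a circuit with $s$ inputs, $O(s)$ two-input XOR gates and $O(s)$ outputs, in which distinct inputs give outputs that differ in more than a $\rho$ fraction of positions. Any $1-\rho$ fraction of the outputs then determines the input by Gaussian elimination. These circuits are public parameters.

### A. Description

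*Plain copy.* The server keeps the current database under a hash tree of arity $\lfloor w/\kappa\rfloor$, and the client keeps the root. A verified read or write of this copy probes $O((1+\tau)b)$ bits, where
$$\tau=\frac wb\cdot\frac{\log n}{\log(w/\kappa)} .$$

*Runs.* A *symbol* is a string of $w-\kappa$ bits. A *run* encodes a list of $s$ symbols by applying Spielman's circuit bitwise. It has one cell for each input and each gate. The cell holds the symbol on that wire, together with a tag on the triple (creation time of the run, wire index, symbol).

The client builds a run gate by gate, checking the tags of the cells it reads. This takes $O(s)$ probes. At most one run is created at each time, so each pair (creation time, wire index) is tagged only once.

*Log.* At setup, and after every $n$ writes, the client encodes the plain copy as a *base run* and discards all other runs. In between, each $\mathrm{Write}(i,x)$ updates the plain copy and adds the *record* $(i,x)$ to a log. A record takes $O(b/w)$ symbols.

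Let $z<n$ be the number of records in the log, and write $z=\sum_ic_id^i$ in base $d$. The log is cut into consecutive runs, with larger $i$ holding older records, in one of two ways.

- In the *tiered* scheme, digit $i$ has $c_i$ runs of $d^i$ records each.
- In the *leveled* scheme, each digit with $c_i>0$ has one run of $c_id^i$ records.

Suppose a write raises the count to $z$, and let $i$ be the position of the lowest nonzero digit of $z$. The only change is that the last $d^i$ records (tiered) or the last $c_id^i$ records (leveled) now form a single run. The client builds this run from the new record and the input cells of the runs it replaces.

Runs are stored consecutively. A new run is built in a spare area and then moved into place. All addresses and creation times can thus be computed from a counter of writes.

*Audit.* For each current run, including the base run, the client requests $q=\lceil(\lambda+1)/\rho\rceil$ independent uniform output positions. It accepts if all of the tags are valid. After a failed check in any operation, the client rejects all later audits.

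### B. Analysis

**Hierarchical Log Theorem VI.1.** *Let $\lambda\ge1$ and $2\le d\le n$. Both schemes have $p=O(\kappa)$, use $O(nb)$ bits of server storage, always accept an honest server, and have error at most $2^{-\lambda}$. On every sequence of operations, the amortized write overhead and the audit cost satisfy*
$$\text{tiered:}\qquad u=O(\log_dn+\tau),\qquad t_a=O(\lambda\,d\log_dn),$$
$$\text{leveled:}\qquad u=O(d\log_dn+\tau),\qquad t_a=O(\lambda\log_dn).$$

**Proof.** The client keeps a key, a root, a counter and a flag. The runs encode $O(nb)$ bits in total at constant rate. An honest server passes every check.

There are at most $\lceil\log_dn\rceil$ digit positions. Position $i$ causes a new run at most once per $d^i$ writes. That run has $d^i$ records in the tiered scheme and fewer than $d^{i+1}$ in the leveled scheme. So each position adds $O(1)$ or $O(d)$ to the overhead, respectively. The plain copy and the base run add $O(1+\tau)$.

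An audit makes $q$ probes per run. There are $O(d\log_dn)$ runs in the tiered scheme and $O(\log_dn)$ in the leveled scheme. This proves the cost bounds.

It remains to bound the error. Let $N=O(nb/w)$ bound the total number of output positions in the current runs, and let $Q=\lceil2^{\lambda+2}N\rceil$. The extractor runs $Q$ independent audits of $P$, each from the same state. A position is *collected* if it is requested in one of these audits that accepts. The extractor decodes each run from its collected symbols and applies the log to the base run.

Suppose that no collision or forgery occurs and that the real audit accepts. Then no earlier check failed. By induction over the execution, every value the client accepted was correct, so every symbol it tagged was correct. All collected symbols are therefore correct. Extraction can fail only if some run is *deficient*, meaning that less than a $1-\rho$ fraction of its output positions is collected.

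So if the real audit accepts and extraction fails, one of three events occurs.

1. A collision or forgery occurs. This has probability at most $2^{-\lambda-2}$.

2. The real audit accepts and requests an uncollected position. Given $P$ and the client's memory, the real audit and the $Q$ others are independent and identically distributed. At most $N$ of these $Q+1$ audits can both accept and request a position that no other accepting audit requests. By symmetry, this event has probability at most $N/(Q+1)\le2^{-\lambda-2}$.

3. Some run is deficient, and all $q$ requests of the real audit to the first deficient run are collected positions. The collected positions are independent of these requests. So this event has probability at most $(1-\rho)^q\le2^{-\lambda-1}$.

The three bounds add up to $2^{-\lambda}$. ∎

**Tradeoff Corollary VI.2.** *Consider small clients, with $p$ at least a sufficiently large multiple of $\kappa$, and let $b\ge w\log n$. Let $\alpha$ be at least a sufficiently large constant.*

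1. *For constant error, the optimal write overhead subject to $t_a\le\alpha\log n$ is $\Theta(1+\log n/\log\alpha)$.*
2. *For constant error, the optimal audit cost subject to $u\le\alpha\log n$ is $\Theta(1+\log n/\log\alpha)$.*
3. *For error $2^{-\lambda}$ and $\alpha\ge(\log\log n)^{\Omega(1)}$, the optimal write overhead subject to $t_a\le\alpha\lambda\log n$ is $\Theta(1+\log n/\log\alpha)$.*

**Proof.** The lower bounds are (9) and (10). For the upper bounds, note that $\tau\le1$, and take $d$ to be the smaller of $n$ and a small constant multiple of $\alpha$. Use the tiered scheme for statements 1 and 3, and the leveled scheme for statement 2. ∎

Statement 1 is Equation (1). Statement 3 with $\alpha=\log^{c-1}n$ gives the value $\Theta(\log n/\log\log n)$ in the abstract. That value also holds when cells and blocks have the same size $b=w\ge\kappa\log n$, since then $\tau\le\log n/\log\log n$.

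## VII. Related work

### A. Repair lower bounds

Section III adapts the two-execution argument of Luby [1], and the Compression Lemma is the counterpart of his lemma of that name. In [1] the data is fixed, nature erases random nodes, and the cost comes from a limit on storage overhead. Here storage is unlimited, the erased cells are selected by age, and the cost comes from a limit on audits. One application of the argument yields only a constant overhead. The logarithm appears because Core Lemma IV.2 holds at every scale.

### B. Lower bounds for outsourced storage

The closest lower bound for PoRs is due to Anthoine et al. [10]. For an $N$-bit database and audits of $t\le N/4$ steps, they show that the extra storage is $\Omega(N\log t/t)$ bits. Their attack also corrupts memory that the audit is unlikely to examine. The bound does not involve writes, and it is already met by doubling the storage.

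Boyle, Komargodski and Vafa [13], [14], extending Dwork et al. [15], prove that online memory checkers need $\Omega(\log n/\log\log n)$ probes for the more expensive of reads and writes. They also prove that cheap reads force expensive writes. Their proofs combine compression with a server that replays stale memory, and our attack borrows this use of stale memory.

Those bounds apply to PoRs with authenticated reads. However, a hash tree solves memory checking with $O(b+\kappa\log n)$ probed bits per operation. No memory checking bound can therefore give a superconstant overhead once $b\ge\kappa\log n$. For polylogarithmic audits our bound is $\Omega(b\log n/\log\log n)$ bits, on writes alone, however slow reads may be. It separates retrievability from both memory checking and provable data possession.

### C. Data structure techniques

Grouping cells by the time they were last written goes back to Fredman and Saks [17]. Counting probes that carry information from one interval to a later one, and adding over scales, is the information transfer method of Pătraşcu and Demaine [16]. Their tradeoff for partial sums has the same shape as (9). Larsen and Nielsen [18] brought that method to oblivious RAM. In those settings the transfer is forced by the answers to queries or by privacy. Our workload has neither, and the transfer is forced by the possibility of an undetected rollback.

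Keeping a random subset of cells, as in the second case of Core Lemma IV.2, is the cell sampling idea of Panigrahy, Talwar and Wieder [19].

The constructions use known ingredients. The encoded log is from [6], the two base-$d$ layouts are standard variants of the logarithmic method [21], and the option of using linear-time codes is noted in [8].

## VIII. Future work

For growing $\lambda$ the tradeoff is not completely determined. Our attack loses a factor $\log(2+u)$ in (3). When $t_a=\Theta(\lambda\log n)$, this leaves the optimal overhead between $\Omega(\log n/\log\log\log n)$ and $O(\log n)$. It also leaves a gap in the audit cost when writes are expensive.

For small blocks, the hash tree term $\tau$ can dominate the upper bounds. The optimal costs there depend on the cost of memory checking as well.

Our schemes use a constant multiple of the database size. It would be useful to know the joint tradeoff among writes, audits and storage as the storage overhead tends to zero.

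## IX. Conclusions

A scheme with fast audits must keep reading and re-encoding its recent writes at many time scales, because otherwise the server can undo some of them without being noticed. This makes the optimal write overhead $\Theta(\log n/\log\log n)$ for polylogarithmic audits. For constant error, hierarchical logs are optimal along the whole tradeoff.
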